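\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kms}[2]{\langle #1,#2\rangle_{\mathrm K}}
\newcommand{\bkm}[2]{\langle #1,#2\rangle_{\mathrm B}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal Testing of Lattice Gibbs States at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

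\begin{document}
\maketitle

\begin{abstract}
We study closeness testing for thermal states of finite-range Hamiltonians on a lattice of $n$
qubits. The input consists of copies of two unknown Gibbs states, and the task is to decide whether
they are equal or $\eps$-far in trace norm.

We show that $O(\sqrt n/\eps^2)$ copies suffice in every fixed dimension and at every fixed
temperature. No decay of correlations is assumed, so the bound holds at critical points and in
ordered phases. The tester measures one copy at a time and runs in polynomial time. The classical
lower bound for product distributions matches it, so both closeness testing and certification against
a known Gibbs state have copy complexity $\Theta(\sqrt n/\eps^2)$. The best bound we can obtain from
earlier work is linear in $n$. For lattice Hamiltonians at fixed temperature, this answers the
question of Bluhm et al.\ on the optimal sample complexity of Gibbs state certification.
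\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Checking that a device prepares the intended state is a basic task of quantum information. For
general mixed states its cost is known: certifying an $n$-qubit state to accuracy $\eps$ in trace
norm takes $\Theta(2^n/\eps^2)$ copies in the worst case~\cite{OW15,BOW19}. Certification of large
systems must therefore rely on a promise about the state.

The most common physical promise is thermal equilibrium. The Gibbs state of a local Hamiltonian has
few parameters, and a sequence of works has shown how to learn them from
copies~\cite{AAKS21,HKT22,BLMT24,CAN25}. Much less is known about testing. Anshu~\cite{Anshu22} asked
whether Gibbs states can be tested efficiently. Bluhm, Caro, Escudero Guti\'errez, Lee, Oufkir,
Rouz\'e, and Shin~\cite{Bluhm26} gave a tester that uses polynomially many copies, and they asked for
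the optimal number, noting that it seems to be unknown even in the classical case.

We study this question for \emph{lattice Hamiltonians}. The $n$ qubits occupy a box in
$\mathbb Z^d$. We are given distinct nonidentity Pauli strings $P_1,\dots,P_m$, each with support of
diameter at most $r$, and every qubit lies in some support. Thus $m=\Theta(n)$. Put
\[
H_\theta:=\sum_{a=1}^m\theta_aP_a,
\qquad
\rho_\theta:=\frac{e^{-H_\theta}}{\tr e^{-H_\theta}},
\qquad
\theta\in\Theta:=[-\beta,\beta]^m .
\]
These are the Gibbs states at inverse temperature $\beta$ of the Hamiltonians with coefficients in
$[-1,1]$. The terms need not commute, and the couplings may vary from site to site. The parameters
$d$, $r$, and $\beta>0$ are arbitrary constants.

\begin{framed}
\noindent Two vectors $\theta,\theta'\in\Theta$ are unknown. How many copies of $\rho_\theta$ and
$\rho_{\theta'}$ does it take to tell $\theta=\theta'$ apart from
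$\norm{\rho_\theta-\rho_{\theta'}}_1\ge\eps$, with success probability $2/3$?
\end{framed}
\noindent
\emph{Certification} is the special case in which $\theta'$ is known.

For product states the answer is $\Theta(\sqrt n/\eps^2)$, and the difficulty lies at low
temperature. Consider the ordered phase of the two-dimensional Ising model. The total magnetization
has variance of order $n^2$, so local expectation values are estimated with strongly correlated
errors. At the same time, a uniform field of strength $\eps/n$ moves the state by $\Omega(\eps)$,
although it has Euclidean norm only $\eps/\sqrt n$. Thus neither the local expectations nor the
parameters can simply be compared in $\ell_2$.

\subsection{Our results}

Our main result is that the product-state rate holds at every temperature. We prove it for the
symmetrized relative entropy
\[
J(\theta,\theta'):=D(\rho_\theta\|\rho_{\theta'})+D(\rho_{\theta'}\|\rho_\theta).
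\]
Pinsker's inequality gives $J\ge\norm{\rho_\theta-\rho_{\theta'}}_1^2$, so this covers the trace norm.

\begin{theorem}[Efficient tester at every temperature]
\label{thm:main}
There is a constant $C=C(d,r,\beta)$ such that, for all $0<\eps\le1$ and $0<\delta<1$, some tester
distinguishes
\[
H_0:\ \theta=\theta'
\qquad\text{from}\qquad
H_1:\ J(\theta,\theta')\ge\eps^2
\]
with error probability at most $\delta$, using at most $C\sqrt n\,\log(2/\delta)/\eps^2$ copies of
each state. It measures one copy at a time and runs in quantum time polynomial in $n$, $1/\eps$, and
$\log(2/\delta)$.
\end{theorem}

The same number of copies suffices for certification, since the tester can simulate the copies of a
known reference state. That simulation need not be efficient. The theorem also covers the alternative
$\norm{\theta-\theta'}_2\ge\eps$, by Lemma~\ref{lem:variance}.

The proof rests on a new guarantee for Hamiltonian learning. With only about $\sqrt n$ copies, the
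coefficient vector can be estimated at the parametric rate in each fixed direction.

\begin{theorem}[Parametric rate in every direction]
\label{thm:estimator}
For every integer $s\ge2\sqrt n$, there is an estimator $\widehat\theta$ that measures $O(s)$ copies
of $\rho_\theta$ one at a time and satisfies
\[
\E\,\ip{u}{\widehat\theta-\theta}^2\le\frac{C\norm u_2^2}{s}
\qquad\text{for all }\theta\in\Theta\text{ and }u\in\R^m .
\]
The constants depend only on $d$, $r$, and $\beta$.
\end{theorem}

Optimal error bounds in $\ell_\infty$ or $\ell_2$ imply this inequality only with an extra factor
of $n$. Finally, the tester is optimal for every choice of the terms $P_a$.

\begin{theorem}[Lower bound]
\label{thm:lower}
There is $c=c(d,r)>0$ such that the following holds for $0<\eps\le\tanh(\beta)/(2\pi)$. Any
measurement that distinguishes $\theta=0$ from $\norm{\rho_\theta-\rho_0}_1\ge\eps$ with probability
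$2/3$ acts on at least $c\sqrt n/\eps^2$ copies of $\rho_\theta$.
\end{theorem}

Theorem~\ref{thm:lower} is the known bound for product distributions~\cite{CDKS20}, placed inside our
family. Together with Theorem~\ref{thm:main}, it shows that certification and closeness testing both
have copy complexity $\Theta(\sqrt n/\eps^2)$. We make no attempt to optimize the dependence on
$\beta$. The question of~\cite{Bluhm26} also concerns interactions without geometric locality and
values of $\beta$ that grow with $n$, and we do not resolve those cases.

\subsection{Technical overview}

Write $x=\theta-\theta'$ and $\nu_a=\tr(\rho_{\theta'}P_a)-\tr(\rho_\theta P_a)$. The partition
functions cancel in $J$, which leaves
\begin{equation}
\label{eq:pairing}
J(\theta,\theta')=\ip{x}{\nu}.
\end{equation}

\paragraph{Upper bound: pairing parameters with expectations.}
We estimate the two factors in~\eqref{eq:pairing} from independent blocks of $O(s)$ copies and use the
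statistic $T=\ip{\widehat x}{\widehat\nu}$. The error of $\widehat\nu$ may be arbitrarily correlated,
but its squared norm is $O(n/s)$. By Theorem~\ref{thm:estimator}, the error of $\widehat x$ has mean
square $O(1/s)$ along whichever direction $\widehat\nu$ points. Under $H_0$, therefore,
$T=O(\sqrt n/s)$, whatever the correlations in the state. This is below $\eps^2/2$ once
$s\gg\sqrt n/\eps^2$. Under $H_1$ we also need $\ip x{\widehat\nu}$ to be close to $J$. That follows
from a bound on the variance of $H_x$ in terms of $J$.

To prove Theorem~\ref{thm:estimator}, we construct quasi-local observables $Z_a(\vartheta)$ that have
mean zero in the state $\rho_\vartheta$. Their covariance matrix in that state has bounded norm at
every temperature. This comes from an integration-by-parts identity and needs no clustering of
correlations. We then solve the equations $\tr(\rho_\theta Z_a(\vartheta))=0$ for $\vartheta$ by
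Newton's method, starting from the estimate of Chen, Anshu, and Nguyen~\cite{CAN25}.

Two obstacles remain. First, the $Z_a$ do not commute, and the usual ways of measuring them on
separate copies lose logarithmic factors. We give a randomized single-copy measurement that is
unbiased and adds only a bounded matrix to the covariance. Second, a Newton step leaves a bias of
order $1/s$ in each coordinate, which can add up to $\sqrt n/s$ along a unit vector. A jackknife over
two independent estimates replaces this bias by a term that is bilinear in their errors. What is left
has size $\sqrt n/s^{3/2}$, which is at most $s^{-1/2}$ exactly when $s\ge\sqrt n$.

\paragraph{Lower bound: random signs on disjoint terms.}
We select $\Omega(n)$ terms with disjoint supports and give them small coefficients with random
signs. All resulting states commute, so the usual second-moment calculation applies to arbitrary
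collective measurements.

\subsection{Related work}

\paragraph{Testing Gibbs states.}
Bluhm et al.~\cite{Bluhm26} test two $k$-local Gibbs states with
$\widetilde O(\beta^2n^{2k}/\eps^4)$ copies, by combining~\eqref{eq:pairing} with classical shadows.
Their result needs no lattice and is polynomial in $\beta$. On lattices, Ji and Wang~\cite{JW26}
recently proved that the log-partition function is strongly convex, uniformly in $n$. This gives
$J=O(\norm\nu_2^2)$, and hence a tester with $O(n/\eps^2)$ copies. We know of no earlier bound
sublinear in $n$ that holds at all temperatures.

\paragraph{Testing classical spin systems.}
The rate $\sqrt n/\eps^2$ for product distributions is due to Canonne, Diakonikolas, Kane, and
Stewart~\cite{CDKS20} and to Daskalakis and Pan~\cite{DP17}. Daskalakis, Dikkala, and
Kamath~\cite{DDK18} test Ising models in symmetrized divergence through~\eqref{eq:pairing}. Their
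learn-then-test method also uses one block of samples to choose a linear statistic for the next.
Yang and Yoshida~\cite{YY26} test uniformity of the monomer-dimer model on bounded-degree graphs with
$m$ edges from $\widetilde O(\sqrt m/\eps^2)$ samples, using centered local statistics and an inner
product of two independent blocks. We use both of these devices. Their analysis depends on entropy
tensorization and a Poincar\'e inequality, which can fail at low temperature. Pairing two different
vectors in $T$ removes the need for either.

\paragraph{Hamiltonian learning.}
Our observables $Z_a$ are a Hermitian variant of the identifiability observable of Chen, Anshu, and
Nguyen~\cite{CAN25}, whose Gaussian filter comes from work on quantum Gibbs samplers~\cite{CKG23}.
Related observables appear in Bergamaschi's stationarity test~\cite{Ber26} and in quantum score
matching~\cite{DL26}. Ji and Wang~\cite{JW26} bound the Gram matrix of a similar family by
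integration by parts, and Proposition~\ref{prop:Z}(2)--(3) parallels their argument. The statistical
tools we adapt are one-step estimation~\cite{vdV98} and the jackknife~\cite{Que56}. Bias reduction for
smooth functionals in high dimension is studied in~\cite{KZ21}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the imported results. Section~\ref{sec:upper}
constructs the observables and the measurement, proves Theorem~\ref{thm:estimator}, and then analyzes
the tester. Section~\ref{sec:lower} proves the lower bound. Appendix~\ref{sec:time} bounds the running
time.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Setup}

The positive constants $C,c,\kappa$ depend only on $d,r,\beta$ and may change from line to line.
Distances on $\mathbb Z^d$ are in the maximum norm. For each $a$, fix a \emph{base site} in the support
of $P_a$, and let $\dist(a,b)$ be the distance between base sites. Each site belongs to boundedly many
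terms, so for every fixed $\kappa>0$,
\[
\max_a\sum_b e^{-\kappa\dist(a,b)}=O(1).
\]
We often combine this with the Schur test: if all absolute row and column sums of a matrix are at most
$L$, then so is its operator norm.

Let $\Theta^+:=[-\beta-1,\beta+1]^m$. For a family of operators $O=(O_a)$ and $w\in\R^m$, write
$w\cdot O=\sum_aw_aO_a$. When the Hamiltonian $H$ is clear, $X(t):=e^{\ii tH}Xe^{-\ii tH}$.

\subsection{Thermal inner products}

Let $\rho=\rho_\theta$. For Hermitian $X,Y$, the Kubo--Martin--Schwinger and
Bogoliubov--Kubo--Mori inner products are
\[
\kms XY:=\tr(X\rho^{1/2}Y\rho^{1/2}),
\qquad
\bkm XY:=\int_0^1\tr(X\rho^uY\rho^{1-u})\,du .
\]
Let $E_j$ and $p_j$ be the eigenvalues of $H_\theta$ and $\rho$ in a common eigenbasis, and put
$\omega=E_j-E_k$. The forms $\kms XX$, $\bkm XX$, and $\tr(\rho X^2)$ are sums of $|X_{jk}|^2$ with
the respective weights
\begin{equation}
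\label{eq:weights}
\sqrt{p_jp_k}
\ \le\
\sqrt{p_jp_k}\,\frac{\sinh(\omega/2)}{\omega/2}
\ \le\
\frac{p_j+p_k}2=\sqrt{p_jp_k}\cosh(\omega/2).
\end{equation}
In particular, all three are at most $\norm X^2$. Duhamel's formula gives, for Hermitian $X$,
\begin{equation}
\label{eq:response}
\frac{d}{dt}\Big|_{t=0}\tr(\rho_{\theta+tx}X)=-\bkm{X}{H_x-\tr(\rho H_x)}.
\end{equation}

\subsection{Locality and learning tools}

\begin{proposition}[Imported results]
\label{prop:imported}
\leavevmode
\begin{enumerate}
\item (Lieb--Robinson bound~\cite{LR72,NSY19}.) There is a constant $v\ge1$ with the following
property. If $X$ and $Y$ are supported within distance $2r$ of the base sites of $a$ and $b$,
respectively, then for the evolution under any $H_\vartheta$ with $\vartheta\in\Theta^+$,
\[
\norm{[X(t),Y]}\le C\norm X\norm Y\,e^{v|t|-\dist(a,b)}.
\]
\item (Chen, Anshu, and Nguyen~\cite[Theorem~I.2]{CAN25}.) From
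$N=O(\eta^{-2}\operatorname{polylog}(1/\eta)\log(n/\delta))$ single copies of $\rho_\theta$, one can
estimate $\theta\in\Theta$ to within $\eta$ in $\ell_\infty$, with probability at least $1-\delta$, in
time $O(nN)$.
\end{enumerate}
\end{proposition}

\subsection{A lower bound on local fluctuations}

The next lemma is known with better constants~\cite{CAN25,JW26}. We include a short proof.

\begin{lemma}
\label{lem:faithful}
If $\theta\in\Theta$ and $X$ is a Hermitian operator supported on a ball $S$ of radius $r$, then
$\kms XX\ge c\norm X^2$.
\end{lemma}

\begin{proof}
Let $V$ be the sum of the terms of $H_\theta$ that touch $S$, so that $\norm V\le C$. The Gibbs state
$\rho'$ of $H_\theta-V$ is maximally mixed on $S$, and $D(\rho'\|\rho)\le2\norm V$. Let
$\lambda_1,\dots,\lambda_h\le 1$ be the eigenvalues of the marginal of $\rho$ on $S$, where
$h=2^{|S|}$. Data processing gives
\[
-\log h-\frac1h\sum_j\log\lambda_j\le2\norm V .
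\]
Hence $\min_j\lambda_j\ge c$, and $N:=\tr(\rho X^2)\ge c\norm X^2$. For $X\ne0$, Jensen's inequality
gives
\[
\kms XX=\sum_{j,k}p_j|X_{jk}|^2e^{-(E_k-E_j)/2}
\ge N\exp\Bigl(-\frac{\tr(\rho X[H_\theta,X])}{2N}\Bigr).
\]
The exponent is bounded because $\norm{[H_\theta,X]}\le C\norm X$.
\end{proof}

\section{Upper Bound}
\label{sec:upper}

\subsection{Centered observables and their covariance}

Let $g$ be the centered Gaussian density of variance $\tau^2$, where $\tau\in(0,1]$ is a constant
chosen below. Let $\varphi(t)=\frac\pi2\operatorname{sech}^2(\pi t)$. This is a probability density,
and
\begin{equation}
\label{eq:phi}
\int\varphi(t)e^{\ii\omega t}\,dt=\frac{\omega/2}{\sinh(\omega/2)}.
\end{equation}
Fix $\vartheta\in\Theta^+$, write $\rho=\rho_\vartheta$, and evolve operators under $H_\vartheta$. For a
single-qubit Pauli operator $A$, define
\[
\widetilde A:=\int g(t)A(t)\,dt,
\qquad
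\widetilde A_\pm:=\rho^{\pm1/2}\widetilde A\rho^{\mp1/2}=\int g(t\mp\ii/2)A(t)\,dt .
\]
The last equality is a contour shift. Note that $|g(t\mp\ii/2)|=e^{1/(8\tau^2)}g(t)$ and
$\widetilde A_+^\dagger=\widetilde A_-$. With $B_{a,A}:=\ii[A,P_a]$, put
\begin{equation}
\label{eq:Z}
Y_a:=\sum_A\ii\bigl(B_{a,A}\widetilde A_+-\widetilde A_-B_{a,A}\bigr),
\qquad
Z_a(\vartheta):=\int\varphi(t)\,Y_a(t)\,dt .
\end{equation}
The sum is over all single-qubit Pauli operators, and only those on the support of $P_a$ contribute.
Both $Y_a$ and $Z_a$ are Hermitian. Write $\partial_b$ for the derivative in $\vartheta_b$.

\begin{proposition}[Properties of $Z$]
\label{prop:Z}
There are constants $\tau,c_0>0$ such that the following statements hold for all $\theta\in\Theta$ and
$w\in\R^m$, where $\rho=\rho_\theta$.
\begin{enumerate}
\item $\tr(\rho Z_a(\theta))=0$ for every $a$.
\item $\tr\bigl(\rho\,(w\cdot Z(\theta))^2\bigr)\le C\norm w_2^2$.
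\item The matrix $G_{ab}:=\tr(\rho\,\partial_bZ_a(\theta))$ satisfies $w^\top Gw\ge c_0\norm w_2^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\widetilde A_+\rho^{1/2}=\rho^{1/2}\widetilde A$ and
$\rho^{1/2}\widetilde A_-=\widetilde A\rho^{1/2}$, and hence
$\widetilde A_+\rho=\rho\widetilde A_-$. By cyclicity of the trace, every Hermitian $X$ satisfies
\begin{equation}
\label{eq:parts}
\tr(\rho Y_aX)=\ii\sum_A\tr\bigl(\rho B_{a,A}[\widetilde A_+,X]\bigr),
\qquad
\kms{Y_a}{X}=\sum_A\kms{B_{a,A}}{\ii[\widetilde A,X]} .
\end{equation}
Taking $X=I$ gives $\tr(\rho Y_a)=0$. Since $\rho$ is invariant under the evolution, part~(1) follows.
This argument works for every parameter vector in $\Theta^+$.

For part~(3), differentiate the identity in part~(1) and use~\eqref{eq:response}. This gives
$G_{ab}=\bkm{Z_a}{P_b}$. By~\eqref{eq:phi}, averaging against $\varphi$ cancels the ratio of the first
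two weights in~\eqref{eq:weights}. Therefore
\begin{equation}
\label{eq:G}
G_{ab}=\bkm{Z_a}{P_b}=\kms{Y_a}{P_b}=\sum_A\kms{\ii[A,P_a]}{\ii[\widetilde A,P_b]} .
\end{equation}
Let $\Gamma_{ab}$ be the last expression with $A$ in place of $\widetilde A$. The operator
$\ii[A,H_w]$ is supported on a ball of radius $r$. It is a combination of distinct Pauli strings, one
for each $P_a$ that anticommutes with $A$, with coefficients $\pm2w_a$. Its squared norm is at least the
sum of the squares of these coefficients, and each $P_a$ anticommutes with some $A$.
Lemma~\ref{lem:faithful} thus gives
\[
w^\top\Gamma w=\sum_A\kms{\ii[A,H_w]}{\ii[A,H_w]}\ge2c_0\norm w_2^2
\]
for a constant $c_0$ independent of $\tau$. Now let $A$ act on the support of $P_a$. Write $A(t)-A$ as
the integral of the evolved operator $\ii[H_\theta,A]$ and apply Proposition~\ref{prop:imported}(1):
\[
\norm{[A(t)-A,P_b]}\le C|t|\,e^{v|t|-\dist(a,b)} .
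\]
Integrating against $g$ gives $|G_{ab}-\Gamma_{ab}|\le C\tau e^{-\dist(a,b)}$, with $C$ independent of
$\tau$. We fix $\tau$ so small that $\norm{G-\Gamma}\le c_0$. This proves part~(3).

For part~(2), take $X=Y_b$ in the first identity of~\eqref{eq:parts}. Expand the commutator by the
Leibniz rule and apply Proposition~\ref{prop:imported}(1) under the Gaussian integrals. We get
$|\tr(\rho Y_aY_b)|\le Ce^{-\dist(a,b)}$, so $\tr(\rho(w\cdot Y)^2)\le C\norm w_2^2$. The norm
$X\mapsto\tr(\rho X^2)^{1/2}$ on Hermitian operators is invariant under the evolution. Averaging
against $\varphi$ therefore cannot increase it.
\end{proof}

We also need control of the dependence on $\vartheta$. Let $Z_a^{(\ell)}(\vartheta)$ be
$Z_a(\vartheta)$ with every coordinate $\vartheta_b$ with $\dist(a,b)>\ell$ replaced by zero. It is
supported within distance $\ell+r$ of the base site of $a$.

\begin{lemma}[Locality and smoothness]
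\label{lem:local}
For $\vartheta\in\Theta^+$, $\ell\ge0$, $0\le j\le3$, and all $a,b_1,\dots,b_j$,
\[
\bigl\lVert\partial_{b_1}\cdots\partial_{b_j}\bigl(Z_a-Z_a^{(\ell)}\bigr)\bigr\rVert\le Ce^{-\kappa\ell},
\qquad
\norm{\partial_{b_1}\cdots\partial_{b_j}Z_a}\le C\prod_{i=1}^je^{-\kappa\dist(a,b_i)} .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Z}, $Z_a$ is a bounded sum of integrals of $B_{a,A}(t)A(t+t')$ and $A(t+t')B_{a,A}(t)$,
against weights of modulus at most $C\varphi(t)g(t')$. By Duhamel's formula, a partial derivative of
order $j$ of $X(t)$ has norm at most $(2|t|)^j\norm X$. Hence $Z_a$, $Z_a^{(\ell)}$, and their partial
derivatives of order at most four have norm at most $C$.

Let $X$ be supported on the support of $P_a$. Duhamel's formula and Proposition~\ref{prop:imported}(1)
show that the truncation changes $X(t)$ by at most
\[
\norm X\min\{2,\ Ce^{v|t|-\ell/2}\}\le C\norm X\,e^{|t|-\ell/(2v)} .
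\]
Since $\varphi(t)\le Ce^{-2\pi|t|}$, integration proves the first bound for $j=0$.

For a smooth operator-valued function $f$ on $\Theta^+$ and $0<h\le1$, a one-sided difference quotient
gives
\[
\sup\norm{\partial_bf}\le\frac2h\sup\norm f+\frac h2\sup\norm{\partial_b^2f}.
\]
Take $h=e^{-\kappa\ell/2}$. This yields the first bound for $j=1,2,3$ in turn, with $\kappa$ halved each
time. For the second bound, note that the derivative of $Z_a^{(\ell)}$ vanishes when
$\ell<\max_i\dist(a,b_i)$. Use the largest such $\ell$, if there is one, and divide $\kappa$ by three.
\end{proof}

\subsection{Measuring all observables on one copy}

A family $(O_a)_{a\le m}$ is \emph{quasi-local} if $O_a=\sum_{\ell\ge0}O_{a,\ell}$, where
$O_{a,\ell}$ is Hermitian, is supported on the ball of radius $\ell+r$ around the base site of $a$, and
has norm at most $Ce^{-\kappa\ell}$. The index $\ell$ runs up to the diameter of the box. The family
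$(P_a)$ is quasi-local. So is $(Z_a(\vartheta))$ for $\vartheta\in\Theta^+$, by Lemma~\ref{lem:local},
with the pieces $Z_a^{(\ell)}-Z_a^{(\ell-1)}$ and $Z_a^{(-1)}:=0$.

\begin{lemma}[Joint measurement]
\label{lem:measure}
For every quasi-local family there is a single-copy measurement with outcome $X\in\R^m$ such that, for
every state $\rho$ and every $w\in\R^m$,
\[
|X_a|\le C,
\qquad
\E X_a=\tr(\rho O_a),
\qquad
\Var\ip wX\le\Var_\rho(w\cdot O)+C\norm w_2^2 .
\]
\end{lemma}

\begin{proof}
We choose a random set of disjoint balls by a marking rule in the style of Luby~\cite{Luby86}. Call
$\alpha=(a,\ell)$ an \emph{item} of scale $\ell$, and associate with it the ball that supports
$O_\alpha$. Say that $\gamma\ne\alpha$ \emph{blocks} $\alpha$ if their balls meet and the scale of
$\gamma$ is at least that of $\alpha$. An item of scale $\ell$ meets at most $C(1+\ell+\ell')^d$ items
of scale $\ell'$. Put
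\[
p_\alpha:=c(1+\ell)^{-2d-2},
\qquad
\eta_\alpha:=C(1+\ell)^{-4d-4},
\]
with constants chosen so that $p_\alpha\le1$, $\sum_{\gamma\text{ blocks }\alpha}p_\gamma\le1/2$, and
$\norm{O_\alpha}\le\eta_\alpha/2$.

Mark each item $\alpha$ independently with probability $p_\alpha$. An item is \emph{active} if it is
marked and none of its blockers is marked. This has probability
\[
q_\alpha=p_\alpha\prod_{\gamma\text{ blocks }\alpha}(1-p_\gamma)\ge p_\alpha/2 .
\]
Active items have disjoint balls. For each active $\alpha$, perform the measurement
$\{(I\pm O_\alpha/\eta_\alpha)/2\}$ and set $X_\alpha=\pm\eta_\alpha/q_\alpha$ accordingly. For inactive
items set $X_\alpha=0$. Output $X_a=\sum_\ell X_{(a,\ell)}$. This is unbiased, and it is bounded because
$\eta_\alpha/q_\alpha$ is summable over $\ell$.

Let $N_{\alpha\alpha'}:=\E X_\alpha X_{\alpha'}-\operatorname{Re}\tr(\rho O_\alpha O_{\alpha'})$. We
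bound it in three cases. First, $|N_{\alpha\alpha}|\le2\eta_\alpha^2/q_\alpha$. Second, distinct items
whose balls meet are never both active, so $|N_{\alpha\alpha'}|\le\eta_\alpha\eta_{\alpha'}$. Third, if
the balls are disjoint, then neither item blocks the other, and
\[
\E X_\alpha X_{\alpha'}=\tr(\rho O_\alpha O_{\alpha'})\prod_{\gamma\text{ blocks both}}(1-p_\gamma)^{-1},
\qquad\text{so}\qquad
|N_{\alpha\alpha'}|\le2\eta_\alpha\eta_{\alpha'}\sum_{\gamma\text{ blocks both}}p_\gamma .
\]
Fix $a$ and sum over $\alpha=(a,\ell)$ and over all $\alpha'$. The first two cases contribute $O(1)$.
In the third, an item $\alpha$ has at most $C(1+\ell')^d$ blockers of scale $\ell'$. The items blocked by
any one of these have total $\eta$-weight at most $C(1+\ell')^d$. The contribution is therefore at most
\[
C\sum_\ell(1+\ell)^{-4d-4}\sum_{\ell'}(1+\ell')^{2d}(1+\ell')^{-2d-2}=O(1).
\]
The Schur test now gives $\E\ip wX^2\le\tr(\rho(w\cdot O)^2)+C\norm w_2^2$.
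\end{proof}

\subsection{Newton steps}

In this subsection and the next, fix $\theta\in\Theta$ and $s\ge2\sqrt n$. Thus $m\le Cs^2$. Write
$\rho=\rho_\theta$, and let $G$ be the matrix of Proposition~\ref{prop:Z}(3).

For a random vector $y$ and a random matrix $F$, write $y\prec\zeta$ and $F\prec\zeta$ if, for every
$q\ge1$ and all $a,b$,
\[
\norm{y_a}_{L^q}\le C_q\zeta,
\qquad\text{respectively}\qquad
\norm{F_{ab}}_{L^q}\le C_q\zeta\,e^{-\kappa\dist(a,b)} .
\]
Here $C_q$ depends only on $q,d,r,\beta$. For a vector of operators, the notation refers to their
norms. The H\"older and Minkowski inequalities give the following rules, none of which needs
independence.
\begin{itemize}
\item If $F\prec\zeta$, and $F'\prec\zeta'$ is a matrix or a vector, then $FF'\prec\zeta\zeta'$.
\item If $F\prec\zeta$ and $u$ is deterministic, then $\E\norm{F^\top u}_2^2\le C\zeta^2\norm u_2^2$.
\item If $\vartheta\in\Theta^+$ and $\vartheta-\theta\prec\zeta$, then for $j=1,2,3$ the Taylor
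expansion of $Z(\vartheta)$ around $\theta$ to degree $j-1$ has remainder $\prec\zeta^j$. This uses
Lemma~\ref{lem:local}.
\end{itemize}

\begin{lemma}[Approximate inverse of $G$]
\label{lem:inverse}
Let $\vartheta\in\Theta^+$ be a random estimate with $\vartheta-\theta\prec\zeta$, where
$s^{-1/2}\le\zeta\le s^{-1/4}$. From $\vartheta$ and $s$ fresh copies, one can compute a matrix $M$ such
that
\[
|M_{ab}|\le Ce^{-\kappa\dist(a,b)}\quad\text{always},
\qquad
I-MG\prec\zeta .
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be as in Lemma~\ref{lem:local}. For each copy and each $a$, draw a partner $b=b(a)$ with
probability $\pi_{ab}\propto e^{-\kappa\dist(a,b)/4}$. The family
$O_a=e^{\kappa\dist(a,b)/2}\partial_bZ_a(\vartheta)$ is quasi-local with uniform constants, because
$\partial_bZ_a^{(\ell)}=0$ for $\ell<\dist(a,b)$. Measure it by Lemma~\ref{lem:measure}. Form the matrix
whose row $a$ contains $X_ae^{-\kappa\dist(a,b)/2}/\pi_{ab}$ in column $b(a)$ and zeros elsewhere. Let
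$\widehat G$ be the average of these matrices over the $s$ copies. Then
\[
|\widehat G_{ab}|\le Ce^{-\kappa\dist(a,b)/4},
\qquad
\E[\widehat G_{ab}\mid\vartheta]=\tr(\rho\,\partial_bZ_a(\vartheta)).
\]
Hoeffding's inequality bounds the deviation from this mean, and Lemma~\ref{lem:local} with $j=2$ bounds
the difference between the mean and $G_{ab}$. Together they give $\widehat G-G\prec\zeta$.

Set $M=\widehat G^{-1}$ if the least singular value of $\widehat G$ is at least $c_0/2$, and set $M=0$
otherwise. By Proposition~\ref{prop:Z}(3), the second case requires some absolute row or column sum of
$\widehat G-G$ to exceed $c_0/2$. By Markov's inequality this has probability at most $C_qm\zeta^q$ for
every $q$. Since $m\le C\zeta^{-8}$, the indicator of this case has $L^q$ norm at most $C_q\zeta$ for
every $q$.

In the first case, decay of $M$ follows by the Combes--Thomas argument~\cite{CT73}. Fix $b$, and
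conjugate $\widehat G$ by the diagonal matrix with entries $e^{\lambda\dist(a,b)}$. For a small constant
$\lambda>0$, the Schur test shows that this changes $\widehat G$ by at most $c_0/4$ in norm. The
conjugated matrix then has an inverse of norm at most $4/c_0$. Its $(a,b)$ entry gives
$e^{\lambda\dist(a,b)}|M_{ab}|\le4/c_0$. Finally, $I-MG$ equals $M(\widehat G-G)$ in the first case and
$I$ in the second, so $I-MG\prec\zeta$.
\end{proof}

\begin{lemma}[One Newton step]
\label{lem:newton}
Under the hypothesis of Lemma~\ref{lem:inverse}, $2s$ fresh copies yield an estimate
$\vartheta'\in\Theta^+$ with $\vartheta'-\theta\prec s^{-1/2}$. If $\zeta=s^{-1/2}$, then in addition
\begin{equation}
\label{eq:spread}
\E\ip u{\vartheta'-\theta}^2\le C\norm u_2^2\qquad(u\in\R^m).
\end{equation}
\end{lemma}

\begin{proof}
Compute $M$ by Lemma~\ref{lem:inverse}. Measure $Z(\vartheta)$ on $s$ further copies, and let
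$\overline X$ be the average outcome. Put $e=\vartheta-\theta$. By Proposition~\ref{prop:Z}(1) and Taylor
expansion,
\[
\overline X=Ge+R+\xi,
\qquad
R\prec\zeta^2,
\qquad
\xi\prec s^{-1/2},
\]
where $\xi=\overline X-\tr(\rho Z(\vartheta))$ is centered given $\vartheta$ and $M$. The vector
$\vartheta-M\overline X$ has error
\[
e'=(I-MG)e-MR-M\xi\prec s^{-1/2}.
\]
Let $\vartheta'$ be its coordinatewise projection onto $\Theta^+$. The projection moves coordinate $a$
only if $|e'_a|>1$, and then by at most $(e'_a)^2$. Hence
\[
\vartheta'-\theta=-M\xi+R',
\qquad
R'\prec\zeta^2,
\]
which proves the first claim.

Suppose that $\zeta=s^{-1/2}$ and $\norm u_2=1$. Then $\E\ip u{R'}^2\le Cm/s^2\le C$. Put $w=M^\top u$,
so that $\norm w_2\le C$. Lemma~\ref{lem:measure}, Proposition~\ref{prop:Z}(2), and Cauchy--Schwarz give
\[
\E\ip w\xi^2\le\frac Cs\Bigl(1+\sum_a\E\norm{Z_a(\vartheta)-Z_a(\theta)}^2\Bigr)
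\le\frac Cs\Bigl(1+\frac ms\Bigr)\le C .
\qedhere
\]
\end{proof}

The error $\vartheta'-\theta$ may have squared norm of order $m/s$, which can be as large as $\sqrt m$.
Inequality~\eqref{eq:spread} says that only a bounded part of it lies in any fixed direction.

\subsection{Removing the second-order bias}

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
Apply Proposition~\ref{prop:imported}(2) with $\eta=s^{-1/4}$ and $\delta=\exp(-s^{1/4})$, and project
the result onto $\Theta$. This uses $O(s)$ copies and gives an estimate with error $\prec s^{-1/4}$. Two
applications of Lemma~\ref{lem:newton} turn it into an estimate that has error $\prec s^{-1/2}$ and
satisfies~\eqref{eq:spread}.

Run this procedure three times independently, obtaining $\vartheta^1,\vartheta^2,\vartheta^3$. From
$\vartheta^3$, compute a matrix $M$ with $I-MG\prec s^{-1/2}$ by Lemma~\ref{lem:inverse}. Write
\[
e^i=\vartheta^i-\theta,
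\qquad
\bar\vartheta=\tfrac12(\vartheta^1+\vartheta^2),
\qquad
\bar e=\bar\vartheta-\theta .
\]
The objects $e^1$, $e^2$, and $M$ are independent, and $\bar e$ satisfies~\eqref{eq:spread} by convexity.
Measure the quasi-local family
\[
W:=2Z(\bar\vartheta)-\tfrac12Z(\vartheta^1)-\tfrac12Z(\vartheta^2)
\]
on $s$ fresh copies. Let $\overline X$ be the average outcome, and output
$\widehat\theta:=\bar\vartheta-M\overline X$.

In the Taylor expansion of $W$, the terms that are quadratic in $e^1$ alone or in $e^2$ alone cancel:
\begin{equation}
\label{eq:jackknife}
W_a=Z_a(\theta)+\sum_b\bar e_b\,\partial_bZ_a(\theta)
+\frac12\sum_{b,b'}e^1_be^2_{b'}\,\partial_b\partial_{b'}Z_a(\theta)+R_a,
\qquad
R\prec s^{-3/2}.
\end{equation}
Define $F_{ab}:=\sum_{b'}e^2_{b'}\tr(\rho\,\partial_b\partial_{b'}Z_a(\theta))$, so that
$F\prec s^{-1/2}$. With $\xi=\overline X-\tr(\rho W)$, we obtain
\begin{equation}
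\label{eq:error}
\widehat\theta-\theta=(I-MG)\bar e-\tfrac12MFe^1-M\tr(\rho R)-M\xi .
\end{equation}
Fix a unit vector $u$ and put $w=M^\top u$, so that $\norm w_2\le C$. We show that the inner product of
$u$ with each term of~\eqref{eq:error} has mean square at most $C/s$.

Each of the first two terms has the form $F'e$, where $F'\prec s^{-1/2}$ is independent of $e$, and $e$
satisfies~\eqref{eq:spread}. Conditioning on $F'$ gives
\[
\E\ip u{F'e}^2\le C\,\E\norm{F'^\top u}_2^2\le C/s .
\]
The third term contributes at most $C\sum_a\E\norm{R_a}^2\le Cm/s^3\le C/s$.

For the last term, Lemma~\ref{lem:measure} gives
$\E\ip w\xi^2\le\bigl(\E\tr(\rho(w\cdot W)^2)+C\bigr)/s$. It remains to bound the expectation on the right
by a constant. By~\eqref{eq:jackknife},
\[
w\cdot W=w\cdot Z(\theta)+\sum_b\bar e_bO_b+w\cdot R'',
\qquad
O_b:=w\cdot\partial_bZ(\theta),
\qquad
R''\prec1/s .
\]
We treat the three summands separately. The first is bounded by Proposition~\ref{prop:Z}(2). The third
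satisfies $\E\norm{w\cdot R''}^2\le Cm/s^2\le C$. For the second, condition on $M$. The matrix
$\E[\bar e\bar e^\top]$ has norm at most $C$ by~\eqref{eq:spread}, and the matrix with entries
$\operatorname{Re}\tr(\rho O_bO_{b'})$ is positive semidefinite. Therefore
\[
\E\Bigl[\tr\Bigl(\rho\Bigl(\sum_b\bar e_bO_b\Bigr)^2\Bigr)\Bigm|M\Bigr]
\le C\sum_b\norm{O_b}^2\le C\norm w_2^2\le C,
\]
where the middle inequality uses Lemma~\ref{lem:local} and the Schur test.
\end{proof}

\subsection{Variance of the Hamiltonian difference}

The first bound below is the strong convexity of Ji and Wang~\cite{JW26}, which we recover from
Proposition~\ref{prop:Z}. The second prevents rare events from carrying too much of $J$.

\begin{lemma}
\label{lem:variance}
Let $\theta,\theta'\in\Theta$, $x=\theta-\theta'$, and $J=J(\theta,\theta')$. Then
\[
\norm x_2^2\le CJ,
\qquad
\Var_{\rho_\theta}(H_x)+\Var_{\rho_{\theta'}}(H_x)\le C\bigl(J+\sqrt n\,J^{3/2}\bigr).
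\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $\theta_t=\theta'+tx$, $\rho=\rho_{\theta_t}$, and
$\Delta=H_x-\tr(\rho H_x)$. Put $K(t)=\bkm\Delta\Delta$ and $V(t)=\tr(\rho\Delta^2)$.
By~\eqref{eq:pairing} and~\eqref{eq:response}, $J=\int_0^1K(t)\,dt$. Proposition~\ref{prop:Z} at
$\theta_t$, together with~\eqref{eq:G}, gives
\[
c_0\norm x_2^2\le x^\top Gx=\bkm{x\cdot Z(\theta_t)}{\Delta}\le C\norm x_2\sqrt{K(t)} .
\]
Thus $K(t)\ge c\norm x_2^2$, which proves the first bound.

Next we compare $V$ with $K$, as in the inequalities of Harris and of Falk and
Bruch~\cite{Har67,FB69}. The ratio of the last two weights in~\eqref{eq:weights} is
$(\omega/2)\coth(\omega/2)\le1+\omega^2/12$. Summing in the eigenbasis gives
\[
V(t)\le K(t)+\tfrac1{12}\tr\bigl(\rho\,[H_x,[H_{\theta_t},H_x]]\bigr)\le K(t)+C\norm x_2^2\le CK(t).
\]
The second inequality holds because $[P_a,[H_{\theta_t},P_b]]$ has bounded norm and vanishes when
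$\dist(a,b)>3r$. Hence $\int_0^1V(t)\,dt\le CJ$.

Put $L=2\norm{H_x}$. By~\eqref{eq:response}, Cauchy--Schwarz, and~\eqref{eq:weights},
\[
|V'(t)|=|\bkm{\Delta^2}{\Delta}|\le\sqrt{\tr(\rho\Delta^4)\,V(t)}\le L\,V(t).
\]
So $V(t)\ge e^{-Lt}V(0)$. Since $\int_0^1e^{-Lt}\,dt\ge1/(1+L)$, we get $V(0)\le C(1+L)J$, and the same
holds for $V(1)$. Finally, $L\le2\sqrt m\,\norm x_2\le C\sqrt{nJ}$.
\end{proof}

\subsection{Proof of the main upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\lceil C_*\sqrt n/\eps^2\rceil$ for a large constant $C_*\ge2$. Define $x$ and $\nu$ as
in~\eqref{eq:pairing}.

\medskip\noindent
\emph{Step 1: screening.}
Measure the family $(P_a)$ by Lemma~\ref{lem:measure} on $s$ copies of each state. Let $\widehat\nu$ be
the average outcome for $\rho_{\theta'}$ minus the average outcome for $\rho_\theta$. Then
$\E\widehat\nu=\nu$ and $\E\norm{\widehat\nu-\nu}_2^2\le C_1n/s$ for a constant $C_1$. Reject if
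$\norm{\widehat\nu}_2^2>100\,C_1n/s$.

\medskip\noindent
\emph{Step 2: the bilinear statistic.}
Otherwise, apply Theorem~\ref{thm:estimator} to fresh copies of each state, obtaining $\widehat\theta$ and
$\widehat\theta'$. Reject if and only if
\[
T:=\ip{\widehat\theta-\widehat\theta'}{\widehat\nu}>\eps^2/2 .
\]
For every $\widehat\nu$ that passes Step~1, Theorem~\ref{thm:estimator} with $u=\widehat\nu$ gives
\[
\E\bigl[(T-\ip x{\widehat\nu})^2\bigm|\widehat\nu\bigr]
\le\frac{C\norm{\widehat\nu}_2^2}{s}\le\frac{Cn}{s^2}\le\frac{C\eps^4}{C_*^2}.
\]
For large $C_*$, it follows that $|T-\ip x{\widehat\nu}|\le\eps^2/5$ except with probability $0.01$.

\medskip\noindent
\emph{Step 3: correctness.}
Under $H_0$ we have $x=\nu=0$. Step~1 rejects with probability at most $0.01$ by Markov's inequality,
and Step~2 rejects with probability at most $0.01$.

Under $H_1$, the variable $\ip x{\widehat\nu}$ has mean $J\ge\eps^2$. Lemmas~\ref{lem:measure}
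and~\ref{lem:variance} give
\[
\frac{\Var\ip x{\widehat\nu}}{J^2}\le C\Bigl(\frac1{sJ}+\frac{\sqrt n}{s\sqrt J}\Bigr)\le\frac{2C}{C_*}.
\]
For large $C_*$, Chebyshev's inequality gives $\ip x{\widehat\nu}\ge3\eps^2/4$ except with probability
$0.01$. So, except with probability $0.02$, either Step~1 rejects or
$T\ge3\eps^2/4-\eps^2/5>\eps^2/2$.

\medskip\noindent
\emph{Step 4: amplification.}
One run uses $O(s)$ copies. Appendix~\ref{sec:time} implements it in polynomial time and adds at most
$0.01$ to its error probability. The majority of $O(\log(2/\delta))$ independent runs has error
probability at most $\delta$.
\end{proof}

\begin{remark}
The lattice enters through the polynomial growth of balls, which makes every exponentially decaying
kernel summable. On an expander, the decay supplied by Lemmas~\ref{lem:local} and~\ref{lem:inverse} may
be slower than the growth of balls. Our proof therefore does not cover general bounded-degree
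interaction graphs.
\end{remark}

\section{Lower Bound}
\label{sec:lower}

We follow the argument for product distributions in~\cite{CDKS20}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each term overlaps boundedly many others, so we can choose $k=\Omega(n)$ terms with disjoint supports.
Call them $P_1,\dots,P_k$. Put $t=2\pi\eps/\sqrt k$, so that $t\sqrt k\le\tanh\beta<1$. For
$z\in\{\pm1\}^k$, the state
\[
\sigma_z:=2^{-n}\prod_{a=1}^k(I+tz_aP_a)
\]
equals $\rho_\theta$ for the vector $\theta\in\Theta$ with $\theta_a=-z_a\operatorname{artanh}t$ for
$a\le k$ and $\theta_a=0$ otherwise.

We first check that $\sigma_z$ is far from $\rho_0=2^{-n}I$. For $S=k^{-1/2}\sum_az_aP_a$,
\[
\tr(\sigma_ze^{\ii S})=\bigl(\cos k^{-1/2}+\ii t\sin k^{-1/2}\bigr)^k .
\]
The modulus is at least $(1-1/(2k))^k\ge1/2$. The argument is $k\arctan(t\tan k^{-1/2})$, which lies in
$[t\sqrt k/2,\,\pi/2]$. Hence $\tr(\sigma_z\sin S)\ge t\sqrt k/(2\pi)=\eps$. Since
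$\tr(\rho_0\sin S)=0$, we get $\norm{\sigma_z-\rho_0}_1\ge\eps$.

All these states are diagonal in one basis, so we may regard them as probability distributions. For
independent uniform $z$ and $z'$,
\[
1+\chi^2\bigl(\E_z\sigma_z^{\otimes s},\rho_0^{\otimes s}\bigr)
=\E\prod_{a=1}^k(1+t^2z_az'_a)^s
\le\cosh(st^2)^k\le e^{ks^2t^4/2}.
\]
Success probability $2/3$ requires total variation distance at least $1/3$, and hence $\chi^2\ge4/9$.
This forces $s=\Omega(1/(t^2\sqrt k))=\Omega(\sqrt n/\eps^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anshu22}
A.~Anshu.
\newblock Some recent progress in learning theory: The quantum side.
\newblock {\em Harvard Data Science Review}, 4(1), 2022.

\bibitem{AAKS21}
A.~Anshu, S.~Arunachalam, T.~Kuwahara, and M.~Soleimanifar.
\newblock Sample-efficient learning of interacting quantum systems.
\newblock {\em Nature Physics}, 17:931--935, 2021.

\bibitem{BOW19}
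C.~B\u{a}descu, R.~O'Donnell, and J.~Wright.
\newblock Quantum state certification.
\newblock In {\em STOC}, 2019.

\bibitem{BLMT24}
A.~Bakshi, A.~Liu, A.~Moitra, and E.~Tang.
\newblock Learning quantum Hamiltonians at any temperature in polynomial time.
\newblock In {\em STOC}, 2024.

\bibitem{Ber26}
T.~Bergamaschi.
\newblock The stationarity test: a framework for learning quantum many-body systems from their thermal
states.
\newblock arXiv:2610.01074, 2026.

\bibitem{Bluhm26}
A.~Bluhm, M.~C. Caro, F.~Escudero Guti\'errez, J.~Lee, A.~Oufkir, C.~Rouz\'e, and M.~Shin.
\newblock Certifying and learning local quantum Hamiltonians.
\newblock arXiv:2603.29809, 2026.

\bibitem{CDKS20}
C.~L. Canonne, I.~Diakonikolas, D.~M. Kane, and A.~Stewart.
\newblock Testing Bayesian networks.
\newblock {\em IEEE Transactions on Information Theory}, 66(5):3132--3170, 2020.

\bibitem{CAN25}
C.-F. Chen, A.~Anshu, and Q.~T. Nguyen.
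\newblock Learning quantum Gibbs states locally and efficiently.
\newblock arXiv:2504.02706, 2025.

\bibitem{CKG23}
C.-F. Chen, M.~J. Kastoryano, and A.~Gily\'en.
\newblock An efficient and exact noncommutative quantum Gibbs sampler.
\newblock arXiv:2311.09207, 2023.

\bibitem{CT73}
J.~M. Combes and L.~Thomas.
\newblock Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
\newblock {\em Communications in Mathematical Physics}, 34:251--270, 1973.

\bibitem{DDK18}
C.~Daskalakis, N.~Dikkala, and G.~Kamath.
\newblock Testing Ising models.
\newblock In {\em SODA}, 2018.

\bibitem{DP17}
C.~Daskalakis and Q.~Pan.
\newblock Square Hellinger subadditivity for Bayesian networks and its applications to identity testing.
\newblock In {\em COLT}, 2017.

\bibitem{DL26}
Y.~Dong and J.~Leng.
\newblock Quantum score matching with applications to learning thermal states.
\newblock arXiv:2609.28391, 2026.

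\bibitem{FB69}
H.~Falk and L.~W. Bruch.
\newblock Susceptibility and fluctuation.
\newblock {\em Physical Review}, 180:442--444, 1969.

\bibitem{GSLW19}
A.~Gily\'en, Y.~Su, G.~H. Low, and N.~Wiebe.
\newblock Quantum singular value transformation and beyond: exponential improvements for quantum matrix
arithmetics.
\newblock In {\em STOC}, 2019.

\bibitem{HKT22}
J.~Haah, R.~Kothari, and E.~Tang.
\newblock Optimal learning of quantum Hamiltonians from high-temperature Gibbs states.
\newblock In {\em FOCS}, 2022.

\bibitem{Har67}
A.~B. Harris.
\newblock Bounds for certain thermodynamic averages.
\newblock {\em Journal of Mathematical Physics}, 8:1044--1045, 1967.

\bibitem{JW26}
Z.~Ji and W.~Wang.
\newblock Volume-independent strong convexity of quantum log-partition functions.
\newblock arXiv:2612.44463, 2026.

\bibitem{KZ21}
V.~Koltchinskii and M.~Zhilova.
\newblock Efficient estimation of smooth functionals in Gaussian shift models.
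\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 57(1), 2021.

\bibitem{LR72}
E.~H. Lieb and D.~W. Robinson.
\newblock The finite group velocity of quantum spin systems.
\newblock {\em Communications in Mathematical Physics}, 28:251--257, 1972.

\bibitem{Luby86}
M.~Luby.
\newblock A simple parallel algorithm for the maximal independent set problem.
\newblock {\em SIAM Journal on Computing}, 15(4):1036--1053, 1986.

\bibitem{NSY19}
B.~Nachtergaele, R.~Sims, and A.~Young.
\newblock Quasi-locality bounds for quantum lattice systems. I.
\newblock {\em Journal of Mathematical Physics}, 60:061101, 2019.

\bibitem{OW15}
R.~O'Donnell and J.~Wright.
\newblock Quantum spectrum testing.
\newblock In {\em STOC}, 2015.

\bibitem{Que56}
M.~H. Quenouille.
\newblock Notes on bias in estimation.
\newblock {\em Biometrika}, 43:353--360, 1956.

\bibitem{vdV98}
A.~W. van der Vaart.
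\newblock {\em Asymptotic Statistics}.
\newblock Cambridge University Press, 1998.

\bibitem{YY26}
J.~Q. Yang and Y.~Yoshida.
\newblock Uniformity testing for the monomer-dimer model.
\newblock arXiv:2610.36630, 2026.

\end{thebibliography}

\appendix
\section{Running Time of the Tester}
\label{sec:time}

Put $N=ns$. The initial estimates take time $\operatorname{poly}(N)$ by
Proposition~\ref{prop:imported}(2). The remaining classical work consists of sampling marks and partners,
averaging, and inverting well-conditioned $m\times m$ matrices, all to inverse-polynomial precision. No
partition function is computed.

It remains to implement the two-outcome measurements $\{(I\pm O_\alpha/\eta_\alpha)/2\}$ of
Lemma~\ref{lem:measure}. There are $\operatorname{poly}(N)$ of them, and
$\eta_\alpha\ge1/\operatorname{poly}(n)$. In Lemma~\ref{lem:inverse}, we abort if some partner lies at
distance more than $C\log N$. For large $C$ this has total probability at most $0.001$. Otherwise all
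factors $e^{\kappa\dist(a,b)/2}$ are polynomially bounded.

By~\eqref{eq:Z} and Duhamel's formula, each $O_\alpha$ is a bounded sum of integrals over at most three
time variables. The integrands are products of Pauli strings and of evolutions under known Hamiltonians
supported on the ball of $\alpha$, and the weights decay exponentially. Truncate the times at $O(\log N)$
and discretize. To any inverse-polynomial accuracy, $O_\alpha$ is then a linear combination of
$\operatorname{poly}(N)$ efficiently implementable unitaries on that ball, with total weight
$\Lambda=\operatorname{poly}(N)$. This gives a block-encoding of $O_\alpha/\Lambda$, that is, a unitary
whose top-left block is this matrix. We may assume $\Lambda>\eta_\alpha$.

We now use uniform singular value amplification~\cite{GSLW19}. If $\gamma>1$ and $\norm{\gamma O}\le1/2$,
it converts $O(\gamma\log(\gamma/\eps'))$ uses of a block-encoding of $O$ into a block-encoding of
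$\gamma O$ with error $\eps'$. Taking $\gamma=\Lambda/\eta_\alpha$ yields a block-encoding of
$O_\alpha/\eta_\alpha$ in polynomial time. A Hadamard test on it performs the required measurement up to
any inverse-polynomial error. Distinct active items act on disjoint qubits, so the errors add. The outcome
distribution of one run can therefore be brought within total variation distance $0.01$ of the ideal one
in time $\operatorname{poly}(n,1/\eps)$.

\end{document}
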